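\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Bf}{B_{\mathrm f}}
\newcommand{\Bs}{B_{\mathrm{sep}}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{A short analysis of multidimensional Fourier--wavelet coherence\\ through dyadic counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jones, Adcock and Hansen proved that, for Fourier sampling with a separable Daubechies basis, the best possible decay of the coherence is $N^{-1}$ in every dimension, and they found orderings that attain it. This paper gives a short, self-contained proof of their theorem. An averaging identity expresses the row coherences through the scaling function alone, and one geometric series counts the rows of large coherence. The argument also shows that their sufficient condition for a semi-hyperbolic ordering to be optimal is necessary, and that the rate $N^{-1}$ requires no smoothness of the wavelet. Their rates for tensor bases are recovered as well.
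\end{abstract}

\section{Introduction}

In compressed sensing, the number of samples needed to recover a signal depends on the coherence $\mu(U)=\sup_{M,N}|U_{MN}|^2$ of the matrix $U$ relating the sampling and sparsity bases. For Fourier samples and wavelets this number is large, but it becomes small once the first rows or columns are removed. Adcock, Hansen, Poon \& Roman \cite{AHPR} showed how to exploit this `asymptotic incoherence'. How quickly the coherence falls depends on the order in which the bases are listed.

Krahmer \& Ward \cite{KW} bounded the row coherences of the discrete Fourier--Haar matrix in one and two dimensions. Jones, Adcock \& Hansen found the optimal decay for all Daubechies wavelets, first on the line \cite{JAH1} and then in every dimension \cite{JAH}. Bounds of this kind enter the recovery guarantees of \cite{AS} and serve as the benchmark for shearlets in \cite{AFG}. The multidimensional result \cite[Theorem 2.3]{JAH} is the subject of this paper, and the original proof is the only one we know of.

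That proof reaches the rate $N^{-1}$ by constructing semi-hyperbolic orderings and counting lattice points in the corresponding regions, by an induction on their order. Its lower bound uses a lemma from \cite{JAH1} on the zeros of the Fourier transform of the wavelet. We replace these steps by two observations.
\begin{itemize}
\item Up to a factor $2^d$, the coherence of the row with frequency $n\in\Z^d$ is $\sup_j2^{-dj}W(2^{-j}n)$, where $W$ depends only on the scaling function (Lemma \ref{average}). The lower bound then follows from $W(0)>0$.
\item For any $W$ with summable suprema over unit cubes, such a quantity exceeds $t$ at only $O(1/t)$ lattice points (Lemma \ref{count}). This gives the rate $N^{-1}$ before any special ordering is chosen. With a second choice of $W$ it also gives the semi-hyperbolic lattice count.
\end{itemize}

The orderings and decay conditions below are those of \cite{JAH}. So are the ideas of testing a frequency $n$ at the scale $2^j\approx\|n\|_\infty$, of keeping only its $r$ largest coordinates, and of deriving necessary conditions from special frequencies. Other borrowed ideas are credited where they appear. The only facts quoted in the proof of the main theorem are the defining properties of the Daubechies wavelets.

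\subsection{Setup \& Key Concepts: Coherence, Orderings \& Optimality}

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\approx g$ if $f\lesssim g\lesssim f$. As in the main theorems of \cite{JAH}, the bases are fixed and constants may depend on them. For a number or vector $x$ put $\br{x}=\max(\|x\|_\infty,1)$. The Fourier transform is $\hat f(\omega)=\int f(x)e^{-2\pi i\omega x}\,dx$.

A `basis pair' $(B_1,B_2)$ consists of two countably infinite orthonormal systems in one Hilbert space. An `ordering' of a set $S$ is a bijection $\rho:\N=\{1,2,\dots\}\to S$. It is `consistent with' $F:S\to\R$ if $F\circ\rho$ is nondecreasing. Orderings $\rho,\tau$ of $B_1,B_2$ give the matrix $U_\rho=(\langle\tau(N),\rho(M)\rangle)_{M,N}$. Let $\pi_N$ and $Q_N$ project onto the index $N$ and onto the indices $\ge N$ respectively. Then, whatever $\tau$ is,
\[
\mu(\pi_NU_\rho)=c(\rho(N)),\qquad \mu(Q_NU_\rho)=\sup_{M\ge N}c(\rho(M)),\qquad\text{where}\quad c(b):=\sup_{g\in B_2}|\langle g,b\rangle|^2 .
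\]
We call $c(b)$ the coherence of $b\in B_1$.

\begin{definition}[Optimality]
An ordering $\rho$ of $B_1$ is `optimal' if $\mu(Q_NU_\rho)\lesssim\mu(Q_NU_{\rho'})$ for each ordering $\rho'$. In that case a nonincreasing $f$ with $f(N)\approx\mu(Q_NU_\rho)$ is called the `optimal decay rate' of $(B_1,B_2)$; it is unique up to $\approx$. An ordering $\sigma$ is `strongly optimal' if $c\circ\sigma\approx f$.
\end{definition}

\begin{definition}[Fourier basis]
For $\epsilon>0$, the basis $\Bf^d$ consists of the functions $\chi_n(x)=\epsilon^{d/2}e^{2\pi i\epsilon n\cdot x}$, $n\in\Z^d$, on the box $[-1/(2\epsilon),1/(2\epsilon)]^d$, extended by zero. We identify $\chi_n$ with $n$.
\end{definition}

\begin{definition}[Linear and semi-hyperbolic orderings]
An ordering $\rho$ of $\Z^d$ is `linear' if $\br{\rho(N)}\approx N^{1/d}$. Any other norm on $\R^d$ gives the same notion. Let $H_r(n)$ be the product of the $r$ largest of $\br{n_1},\dots,\br{n_d}$. An ordering consistent with $H_r$ is `semi-hyperbolic of order $r$'.
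\end{definition}

\section{Main Results}

\subsection{Fourier to Separable Wavelets}

Let $\phi$ be the Daubechies scaling function of order $p\ge1$, and let $\Bs^d$ be the separable wavelet basis with coarsest level $J\ge0$, defined in Section \ref{sep}. As in \cite{JAH}, we fix
\begin{equation}\label{eps}
0<\epsilon\le\big(2+2^{2-J}(p-1)\big)^{-1}.
\end{equation}
The relevant decay conditions are
\begin{equation}\tag{$D_r$}
|\hat\phi(\omega)|\lesssim\br{\omega}^{-d/(2r)},\qquad\omega\in\R .
\end{equation}

\begin{theorem}\label{main}
Let $d\ge1$.
\begin{itemize}
\item[(i)] The pair $(\Bs^d,\Bf^d)$ has optimal decay rate $N^{-1}$, and every ordering consistent with the wavelet levels is strongly optimal.
\item[(ii)] Suppose that $d\le2$ or, more generally, that $(D_1)$ holds. Then $(\Bf^d,\Bs^d)$ has optimal decay rate $N^{-1}$, and its strongly optimal orderings are exactly the linear ones.
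\item[(iii)] For all $d$ and $p$, the pair $(\Bf^d,\Bs^d)$ has optimal decay rate $N^{-1}$. For $1\le r<d$, a semi-hyperbolic ordering of order $r$ (or, if $r=1$, any linear ordering) is optimal if and only if $(D_r)$ holds. This is always so when $r\ge d/2$. For $d\ge3$ the optimal orderings depend on the wavelet: linear orderings are optimal for all large $p$, but not for the Haar wavelet $p=1$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 2.3]{JAH}, together with the detailed forms of it for linear and semi-hyperbolic orderings in \cite[Section 6]{JAH}. The necessity of $(D_r)$ sharpens a result proved there (see Remark \ref{smooth}). Parts (i), (ii) and (iii) are proved in Sections \ref{parti}, \ref{partii} and \ref{partiii}.

\subsection{Fourier to Tensor Bases}

For completeness we also recover \cite[Theorems 2.1 and 2.2]{JAH}. If $B=(b_m)_{m\in\N}$ is an ordered one-dimensional basis, then $B^d$ consists of the products $b=b_{m_1}\otimes\dots\otimes b_{m_d}$, and we put $\Pi(b)=m_1\cdots m_d$. The basis $\Bf^1$ is ordered by $|n|$.

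\begin{theorem}\label{tensor}
Let $B$ be either $\Bs^1$ ordered by level, with $\beta=1$ and $\epsilon$ as in \eqref{eps}, or the Legendre basis of $L^2[-1,1]$ ordered by degree, with $\beta=2/3$ and $\epsilon\le1/2$. Then $(\Bf^d,B^d)$ and $(B^d,\Bf^d)$ both have optimal decay rate comparable to $(N^{-1}\log^{d-1}(2N))^\beta$. In either case $\rho$ is strongly optimal if and only if $\Pi(\rho(N))\approx N/\log^{d-1}(2N)$.
\end{theorem}

\subsection{Outline for the Remainder}

Section \ref{tools} contains two counting tools and Section \ref{oned} recalls the Daubechies wavelets. Theorem \ref{main} is proved in Section \ref{sep}. Section \ref{tensors}, which is not needed for it, proves Theorem \ref{tensor}.

\section{Tools for Ordering \& Counting}\label{tools}

The first tool is the pigeonhole principle, in a form close to the one used in \cite{JAH1,JAH}.

\begin{lemma}\label{order}
1) Let $f:\N\to(0,\infty)$ be nonincreasing, and suppose that $B_1$ has orderings $\sigma,\sigma'$ with $c\circ\sigma\gtrsim f$ and $c\circ\sigma'\lesssim f$. Then $f$ is the optimal decay rate, and $\rho$ is optimal if and only if $c\circ\rho\lesssim f$.

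2) Let $S$ be infinite and let $F:S\to[1,\infty)$ satisfy $\#\{F\le x\}\approx G(x)$ for $x\ge1$, where $G$ is positive and increasing and $G(2x)\lesssim G(x)$. Then orderings consistent with $F$ exist, and they satisfy $G(F(\rho(N)))\approx N$.
\end{lemma}

\begin{proof}
1) For any $\rho$, one of $\sigma(1),\dots,\sigma(N)$ is missing from $\rho(1),\dots,\rho(N-1)$. Hence $\mu(Q_NU_\rho)\gtrsim f(N)$. Since $f$ is nonincreasing, the reverse bound is equivalent to $c\circ\rho\lesssim f$, and $\sigma'$ attains it.

2) The sets $\{F\le x\}$ are finite, so $S$ can be sorted by $F$. With $x=F(\rho(N))$ we have $\#\{F\le x/2\}<N\le\#\{F\le x\}$. This proves the claim when $x\ge2$, and only finitely many $N$ remain.
\end{proof}

For a bounded function $W:\R^d\to[0,\infty)$ define
\[
W^*(n)=\sup_{j\ge J}2^{-dj}W(2^{-j}n)\quad(n\in\Z^d),\qquad\quad \|W\|=\sum_{m\in\Z^d}\ \sup_{m+[0,1)^d}W .
\]
The second quantity is the Wiener amalgam norm. It is finite when $W(x)\lesssim\prod_i\br{x_i}^{-\gamma}$ with $\gamma>1$. The next lemma is a lattice version of a familiar Fubini argument for weak-type bounds; compare \cite{GY}.

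\begin{lemma}\label{count}
For every $t>0$ we have $\#\{n\in\Z^d:W^*(n)>t\}\le2\|W\|/t$.
\end{lemma}

\begin{proof}
Let $w_m$ be the supremum of $W$ on $m+[0,1)^d$. If $W^*(n)>t$, there are $m\in\Z^d$ and $j\ge J$ with $2^{-j}n\in m+[0,1)^d$ and $2^{dj}<w_m/t$. Each pair $(m,j)$ accounts for at most $2^{dj}$ points $n$. Their total number is therefore at most
\[
\sum_m\ \sum_{j\ge J:\ 2^{dj}<w_m/t}2^{dj}\ \le\ \sum_m\frac{2w_m}{t}.\qedhere
\]
\end{proof}

\section{One-dimensional Wavelets and their Fourier Transforms}\label{oned}

The Daubechies scaling function $\phi$ and wavelet $\psi$ of order $p$ have support $[-p+1,p]$, so $\hat\phi$ and $\hat\psi$ are bounded and continuous. By construction \cite[Chapters 5 and 6]{Dau}, they satisfy
\begin{equation}\label{split}
|\hat\phi(0)|=1,\qquad |\hat\phi(\omega/2)|^2=|\hat\phi(\omega)|^2+|\hat\psi(\omega)|^2,
\end{equation}
and
\begin{equation}\label{filter}
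\hat\phi(2\omega)=m_0(\omega)\hat\phi(\omega),\qquad |m_0(\omega)|^2=\cos^{2p}(\pi\omega)\sum_{k=0}^{p-1}\binom{p-1+k}{k}\sin^{2k}(\pi\omega).
\end{equation}
The second identity in \eqref{split} is the usual relation $|m_0(\omega)|^2+|m_0(\omega+\frac12)|^2=1$, combined with $|\hat\psi(2\omega)|=|m_0(\omega+\frac12)\hat\phi(\omega)|$. The following estimate is classical \cite[Section 7.1]{Dau}; we include its proof.

\begin{lemma}\label{decay}
We have $|\hat\phi(\omega)|\lesssim\br{\omega}^{-\alpha_p}$, where $\alpha_p\ge1$ and $\alpha_p\to\infty$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Define $\alpha_p$ by $4^{-\alpha_p}=4^{-p}\binom{2p-1}{p}=\frac12\prod_{k=1}^p(1-\frac1{2k})$. Then $\alpha_1=1$ and $\alpha_p$ increases to infinity. The sum in \eqref{filter} is at most $\binom{2p-1}{p}$, so $|m_0(\omega)|\le2^{-\alpha_p}|2\cos\pi\omega|^p$. For $|\omega|\ge1$ write $\omega=2^lu$ with $\frac14\le|u|\le\frac12$. Then
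\[
|\hat\phi(\omega)|\le2^{-l\alpha_p}|\hat\phi(u)|\prod_{k=0}^{l-1}|2\cos(2^k\pi u)|^p
=2^{-l\alpha_p}|\hat\phi(u)|\,\Big|\frac{\sin\pi\omega}{\sin\pi u}\Big|^p\lesssim|\omega|^{-\alpha_p}.\qedhere
\]
\end{proof}

\section{The Separable Wavelet Case: Proof of Theorem \ref{main}}\label{sep}

Put $\phi^0=\phi$ and $\phi^1=\psi$. For $s\in\{0,1\}^d$, $j\ge J$ and $k\in\Z^d$ let
\[
\Psi^s_{j,k}(x)=2^{dj/2}\prod_{i=1}^d\phi^{s_i}(2^jx_i-k_i).
\]
The basis $\Bs^d$ consists of those $\Psi^s_{j,k}$ whose support meets $(-1,1)^d$, where $s=0$ is allowed only for $j=J$. We call $j$ the level. For each allowed pair $(s,j)$ there are $(2^{j+1}+2p-2)^d$ values of $k$, including $k=0$. By \eqref{eps} all these functions are supported in the Fourier box, so
\begin{equation}\label{entry}
|\langle\Psi^s_{j,k},\chi_n\rangle|^2=2^{-dj}W_s(2^{-j}n),\qquad\text{where}\quad W_s(x):=\epsilon^d\prod_{i=1}^d|\widehat{\phi^{s_i}}(\epsilon x_i)|^2 .
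\end{equation}

\subsection{Ordering by Levels: Proving Part (i)}\label{parti}

By \eqref{entry}, the coherence of $\Psi^s_{j,k}$ is $2^{-dj}$ times the supremum of the bounded function $W_s$ over the grid $2^{-j}\Z^d$. These grids increase with $j$. The supremum is already positive for $j=J$, since $\Psi^s_{J,0}$ has a nonzero Fourier coefficient. Hence the coherence is $\approx2^{-dj}$.

There are $\approx2^{dj}$ elements of level at most $j$. In an ordering consistent with the levels, the $N$th element therefore has $2^{dj}\approx N$, by part 2) of Lemma \ref{order} with $F=2^{j-J}$ and $G(x)=x^d$. Its coherence is $\approx N^{-1}$, and part 1) of that lemma finishes the proof.\qed

\subsection{Linear Orderings: Proving Part (ii)}\label{partii}

For the rest of Section \ref{sep}, $c(n)$ is the coherence of $\chi_n$ for the pair $(\Bf^d,\Bs^d)$. We first remove the wavelet $\psi$ from the problem.

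\begin{lemma}\label{average}
For all $n\in\Z^d$ we have $W_0^*(n)\le c(n)\le2^dW_0^*(n)$.
\end{lemma}

\begin{proof}
Put $a_j^s=2^{-dj}W_s(2^{-j}n)$. Then $W_0^*(n)=\sup_{j\ge J}a^0_j$, while $c(n)$ is the supremum of $a_J^0$ and all $a_j^s$ with $s\ne0$, $j\ge J$. Multiplying \eqref{split} over the $d$ coordinates gives $W_0(x/2)=\sum_sW_s(x)$. Hence $a_{j+1}^0$ is an average:
\[
a_{j+1}^0=2^{-d}\sum_{s\in\{0,1\}^d}a_j^s .
\]
Thus $a_j^0\le c(n)$ implies $a_{j+1}^0\le c(n)$, which proves the first inequality. Also $a_j^s\le2^da_{j+1}^0$, which proves the second.
\end{proof}

Since $W_0$ is continuous and $W_0(0)=\epsilon^d$, there is an $A\ge2^J$ such that $W_0(x)\ge\epsilon^d/2$ for $\|x\|_\infty\le1/A$. Choosing $j$ with $A\br n\le2^j<2A\br n$ gives, with no decay assumption,
\begin{equation}\label{lower}
c(n)\ge2^{-dj}W_0(2^{-j}n)\gtrsim\br n^{-d}.
\end{equation}

Now assume $(D_1)$, which holds for $d\le2$ by Lemma \ref{decay}. Then $W_0(x)\lesssim\br x^{-d}$. As $2^j\br{2^{-j}n}\ge\br n$, Lemma \ref{average} and \eqref{lower} give $c(n)\approx\br n^{-d}$. Hence $c(\rho(N))\approx N^{-1}$ exactly when $\rho$ is linear. Linear orderings exist, by part 2) of Lemma \ref{order} with $F(n)=\br n$ and $G(x)=x^d$. Part 1) of that lemma now gives (ii).\qed

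\subsection{Semi-Hyperbolic Orderings: Proving Part (iii)}\label{partiii}

\paragraph{The optimal rate.}
Lemma \ref{decay} gives $W_0(x)\lesssim\prod_i\br{x_i}^{-2}$, so $\|W_0\|<\infty$. By Lemmas \ref{count} and \ref{average},
\[
\#\{n:c(n)>t\}\lesssim1/t .
\]
Since also $c>0$, there is an ordering $\sigma'$ along which $c$ is nonincreasing. Taking $t=c(\sigma'(N))/2$ gives $c(\sigma'(N))\lesssim N^{-1}$. On the other hand, any linear ordering $\sigma$ has $c(\sigma(N))\gtrsim N^{-1}$ by \eqref{lower}. By Lemma \ref{order}, the optimal decay rate is $N^{-1}$, and
\begin{equation}\label{criterion}
\rho\text{ is optimal}\iff c(\rho(N))\lesssim N^{-1}.
\end{equation}

\paragraph{The growth of $H_r$.}
Fix $1\le r<d$ and put $K(x)=\prod_i\br{x_i}^{-d/r}$, so that $\|K\|<\infty$. We claim that
\begin{equation}\label{model}
K^*(n)\approx H_r(n)^{-d/r}.
\end{equation}
By symmetry assume $|n_1|\ge\dots\ge|n_d|$. Then
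\[
2^{-dj}K(2^{-j}n)=\Big(\prod_{i\le r}\max(|n_i|,2^j)\cdot\prod_{i>r}\br{2^{-j}n_i}\Big)^{-d/r}.
\]
The expression in parentheses is always at least $H_r(n)$. When $2^J\br{n_r}\le2^j<2^{J+1}\br{n_r}$, the second product equals $1$ and the first is at most $2^{(J+1)r}H_r(n)$. This proves \eqref{model}.

Lemma \ref{count} applied to $K$ now gives $\#\{H_r\le x\}\lesssim x^{d/r}$ for $x\ge1$. The reverse bound holds because this set contains the cube $\{\br n\le x^{1/r}\}$. By part 2) of Lemma \ref{order}, every semi-hyperbolic ordering of order $r$ satisfies
\begin{equation}\label{growth}
H_r(\rho(N))^{d/r}\approx N .
\end{equation}
For $r=1$, this is also the definition of a linear ordering.

\paragraph{The optimality condition.}
By \eqref{criterion}, an ordering satisfying \eqref{growth} is optimal if and only if $c\lesssim H_r^{-d/r}$. If $(D_r)$ holds then $W_0\lesssim K$, and so
\[
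c\le2^dW_0^*\lesssim K^*\approx H_r^{-d/r}.
\]
Conversely, suppose that $c\lesssim H_r^{-d/r}$. Take $n=(k,\dots,k,0,\dots,0)$ with $r$ entries equal to an integer $k\ne0$, so that $H_r(n)^{d/r}=|k|^d$. For $j\ge J$ and $\omega=\epsilon2^{-j}k$, Lemma \ref{average} gives
\[
|\omega|^d\,|\hat\phi(\omega)|^{2r}=|k|^d\,2^{-dj}W_0(2^{-j}n)\le|k|^dc(n)\lesssim1,
\]
uniformly in $j$ and $k$. These points $\omega$ are dense in $\R$, and $\hat\phi$ is continuous and bounded. Hence $(D_r)$ holds.

\paragraph{Dependence on the wavelet.}
By Lemma \ref{decay}, $(D_r)$ holds whenever $r\ge d/2$, and $(D_1)$ holds once $p$ is so large that $\alpha_p\ge d/2$. For the Haar wavelet $|\hat\phi(\omega)|=|\sin\pi\omega|/|\pi\omega|$, so $(D_1)$ fails for $d\ge3$. This completes the proof of Theorem \ref{main}.\qed

\subsection{The Role of Smoothness}

\begin{remark}\label{smooth}
By Fourier inversion, $(D_r)$ implies $\phi\in C^l$ for all integers $l\ge0$ with $l+1<d/(2r)$. So part (iii) also gives the result of \cite[Section 6]{JAH} that optimality of a semi-hyperbolic ordering of order $r<d$ forces this much smoothness.
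\end{remark}

\begin{remark}
The rate $N^{-1}$ needs no smoothness. Let $\phi,\psi$ be a compactly supported orthonormal scaling function and wavelet of any multiresolution analysis, and take $\epsilon$ so small that the Fourier box contains the supports of the basis functions. Then \eqref{split} and \eqref{entry} still hold. The proofs of (i) and of the rate in (iii) used \eqref{filter} only to show $\|W_0\|<\infty$. To see this directly, put $w(x)=\epsilon|\hat\phi(\epsilon x)|^2$. Compact support gives $\hat\phi,\hat\phi'\in L^2$, so $w,w'\in L^1$. On each unit interval $I$ we have $\sup_Iw\le\int_I(w+|w'|)$. Therefore $\|W_0\|\le\big(\int_\R(w+|w'|)\big)^d<\infty$.
\end{remark}

\section{The Tensor Cases: Proof of Theorem \ref{tensor}}\label{tensors}

\subsection{One-dimensional Estimates}

We first check that, for both $(\Bf^1,B)$ and $(B,\Bf^1)$, the $m$th basis element has coherence $\approx m^{-\beta}$. These estimates are due to \cite{JAH1}. For wavelets they are parts (i) and (ii) of Theorem \ref{main} with $d=1$.

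For Legendre polynomials we use three classical facts about the Bessel functions $\mathcal J_\nu$.
\begin{itemize}
\item[(a)] For $x>0$, the Legendre polynomial $P_l$ satisfies $|\int_{-1}^1P_l(t)e^{-ixt}dt|^2=(2\pi/x)\mathcal J_{l+1/2}(x)^2$, and $(2\nu/x)\mathcal J_\nu(x)=\mathcal J_{\nu-1}(x)+\mathcal J_{\nu+1}(x)$ \cite[\S\S10.54, 10.6]{DLMF}.
\item[(b)] $|\mathcal J_\nu(x)|\le\max(\nu,x)^{-1/3}$ for $\nu,x>0$ \cite{Lan}.
\item[(c)] For large $\nu$ we have $\mathcal J_\nu(\nu)\approx\nu^{-1/3}$, and $\mathcal J_\nu$ increases up to its first positive critical point $j'_\nu$, where $j'_\nu-\nu\approx\nu^{1/3}$ \cite[\S\S10.19, 10.21]{DLMF}.
\end{itemize}
Put $\nu=m-\frac12$, $b_m=\sqrt\nu P_{m-1}$, $x=2\pi\epsilon|k|$ and $u_{mk}=|\langle b_m,\chi_k\rangle|^2$. For $m\ge2$ and $k\ne0$, (a) and (b) give
\[
u_{mk}=2\pi\epsilon\,\frac\nu x\,\mathcal J_\nu(x)^2=\pi\epsilon\,\mathcal J_\nu(x)\big(\mathcal J_{\nu-1}(x)+\mathcal J_{\nu+1}(x)\big)\lesssim\max(m,|k|)^{-2/3}.
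\]
The final bound holds for all $m$ and $k$, since $u_{1k}\lesssim\br k^{-2}$, and $u_{m0}=0$ for $m\ge2$.

The values of $\nu$ and of $x$ are each spaced at most $\pi$ apart. So every large $m$ has a partner $k$, and every $k$ with $|k|$ large has a partner $m$, such that $\nu\le x\le\nu+\pi$. For such pairs (c) gives $u_{mk}\gtrsim m^{-2/3}\approx|k|^{-2/3}$. The finitely many remaining rows and columns are nonzero, because each basis is complete on its interval. This proves the one-dimensional estimates.

\subsection{Passing to $d$ Dimensions}

Inner products of tensor products factorize, and so do their suprema in absolute value. Hence $c\approx\Pi^{-\beta}$ for either pair. We now use the standard hyperbolic cross count: for $x\ge1$,
\[
\#\{\Pi\le x\}=\sum_{m_1,\dots,m_{d-1}\le x}\Big\lfloor\frac{x}{m_1\cdots m_{d-1}}\Big\rfloor\approx x\log^{d-1}(2x).
\]
For the upper bound, drop the floors. For the lower bound, keep the terms with all $m_i\le x^{1/d}$ and use $\lfloor y\rfloor\ge y/2$ for $y\ge1$.

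Let $\sigma$ be consistent with $\Pi$ and put $x=\Pi(\sigma(N))$. Part 2) of Lemma \ref{order} gives $N\approx x\log^{d-1}(2x)$. Thus $\log(2N)\approx\log(2x)$, and $x\approx N/\log^{d-1}(2N)$. By part 1), the optimal decay rate is $\Pi(\sigma(N))^{-\beta}$. An ordering $\rho$ is therefore strongly optimal exactly when $\Pi\circ\rho\approx\Pi\circ\sigma$.\qed

\begin{remark}
This last step applies to any pair with one-dimensional coherences $\approx m^{-\beta}$. In particular it covers tensor boundary wavelets, for which that estimate is proved in \cite{JAH1} with $\beta=1$.
\end{remark}

\end{document}
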